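\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newcounter{beh}
\newenvironment{thm}{\par\medskip\noindent\refstepcounter{beh}{\bf Theorem \thebeh.}\em}{\par\medskip}
\newenvironment{prp}{\par\medskip\noindent\refstepcounter{beh}{\bf Proposition \thebeh.}\em}{\par\medskip}
\newenvironment{Proof}[1][Proof]{\par\noindent{\it #1}.}{\ \hspace*{\fill}\rule{1ex}{1ex}\par\medskip}
\newcommand{\head}[1]{\par\smallskip\noindent{\em #1.}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\SSS}{\mathscr{S}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
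\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\adr}{\mathrm{ad}_{\mathrm r}}
\newcommand{\Gamm}{\varGamma}
\newcommand{\gdu}{{}_u\Gamm^{\land}}
\newcommand{\gds}{{}_s\Gamm^{\land}}
\newcommand{\gdw}{{}_{\scriptscriptstyle W}\Gamm^{\land}}
\newcommand{\gdul}{{}_u\Gamm^{\land}_\ell}
\newcommand{\Ju}{{}_uJ}
\newcommand{\Js}{{}_sJ}

\begin{document}

\title{A de Rham Theorem for Simple Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a simply connected simple complex Lie group and suppose that $q$ is not a root of unity. We show that the quantum group $G_q$ has finite dimensional bicovariant first order differential calculi whose universal exterior algebra $\gdu$ has exactly the cohomology of $G$, as a graded Hopf algebra. Each of the usual bicovariant calculi acquires this property when its tangent space is enlarged by all products of at most $n$ tangent vectors, for $n$ large. Explicit calculi are given in every type. On $SL_q(N)$ and $Sp_q(2N)$ one may take the sum of the calculi of the fundamental corepresentations.

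The left-invariant forms of these calculi constitute a Koszul algebra, whose Poincar\'e series we compute. For all irreducible calculi we decide when the universal and the second antisymmetrizer exterior algebra coincide.
\end{abstract}

\noindent{\bf 1.} Woronowicz' theory \cite{Wo} extends a bicovariant first order differential calculus (FODC) $\Gamm$ over a Hopf algebra to a complex of differential forms. On the quantum group $G_q$ one would like this complex to recover the topology of $G$. Heckenberger and Sch\"uler \cite{HS1}, see also \cite{Sch1}, compared three candidates: the universal exterior algebra $\gdu$, the second antisymmetrizer algebra $\gds$, and Woronowicz' algebra $\gdw$. For the $N^2$-dimensional calculi on $SL_q(N)$, with $N\ge3$ and $q$ transcendental, the three agree. Their cohomology has the Betti numbers of $U(N)$ instead of $SU(N)$ \cite{HS2}. For $SL_q(2)$ the universal algebra is larger, and its left-invariant part was expected in \cite{HS1} to be acyclic. For the orthogonal and symplectic groups, $\gdu$ and $\gds$ were compared in \cite{Sch2}, and the cohomology of $\gdw$ was reduced to the bi-invariant forms in \cite{HS2}. We know of no earlier example of a finite dimensional bicovariant FODC on $G_q$ that was shown to give the cohomology of $G$.

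In this paper we find such calculi for every simple $G$, the exceptional groups included, and for every $q$ that is not a root of unity. The algebras $\gds$ and $\gdw$ cannot serve, since they always have a nonzero cohomology class of degree one. We therefore work with $\gdu$.

The first main result, Theorem \ref{koszul}, provides a large class of calculi, which we call ample, and gives the Poincar\'e series of their left-invariant forms. Each of the usual calculi is a quotient of an ample one. The second and principal result, Theorem \ref{derham}, says that for an ample calculus
\[
H(\gdu)\cong H^*(G,\C)
\]
as graded Hopf algebras, and that passing to a larger ample calculus does not change the cohomology. Theorem \ref{compare} extends the comparison of $\gdu$ and $\gds$ in \cite{HS1,Sch2} to all irreducible calculi. The classical cohomology comes at a price: ample calculi are larger than the cotangent bundle of $G$, and in general they have no form of top degree.

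The method is Koszul duality between $\gdu$ and the algebra generated by the quantum tangent space. Quadratic duality with the reflection equation algebra and Majid's transmutation were already used in \cite{HS1}, see also \cite{GM}, and the resolution we need is Priddy's \cite{Pr}. The main work is to prove the Koszul property. We use canonical bases to remove $q$ from the problem, and then a variant of Kostant's Laplacian. The Betti numbers for generic $q$ come from a theorem of Drupieski \cite{Dr}. A Bockstein argument in the style of Browder \cite{Bro} shows that they do not jump at special $q$.

Section 2 fixes notation and recalls the facts on quantum groups, bicovariant FODC and Koszul algebras that we use. In Section 3 we state the results and prove them.

\bigskip
\noindent{\bf 2.} Let $G$ be a simply connected simple complex Lie group of rank $r$, with Lie algebra $\g$, Weyl group $W$ and exponents $m_1,\dots,m_r$. We write $\QQ\subseteq\PP$ for the root and weight lattices, $\PP^+$ for the dominant weights, $\alpha_i$ for the simple roots and $\rho$ for half the sum of the positive roots. Short roots have square length $2$. Fix $d\ge1$ with $d(\PP,\PP)\subseteq\mathbb Z$ and write $q=v^d$. The ground field $\kk$ is either $\C$, with $v\in\C^\times$ not a root of unity, or $\C(v)$, with $v$ an indeterminate. The second case is needed only in a proof. We use Sweedler's notation.

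\head{Quantum groups} Let $U$ be the quantized enveloping algebra with generators $E_i$, $F_i$ and $K_\lambda$, $\lambda\in\PP$. With $K_i=K_{\alpha_i}$ its coproduct is given by $\Delta E_i=E_i\ot1+K_i\ot E_i$ and $\Delta F_i=F_i\ot K_i^{-1}+1\ot F_i$. The subalgebra generated by the $E_i,F_i,K_i^{\pm1}$ is $U_q(\g)$. Finite dimensional $U$-modules are taken to be of type one. They are direct sums of the simple modules $V_\mu$, $\mu\in\PP^+$, and their characters are the classical ones. The Hopf algebra $\A=\OO(G_q)=\bigoplus_\mu\A(\mu)$ is spanned by their matrix coefficients. Its Hopf dual $\A^\circ$ acts on it by $f\ast a=\sum a_{(1)}f(a_{(2)})$.

Let $Z$ be the character group of $\PP/\QQ$. Each $\zeta\in Z$ is a central group-like element of $\A^\circ$, acting on $V_\mu$ by $\zeta(\mu)$. The algebra $U\ot\kk Z$ embeds in $\A^\circ$, since the proof of \cite[5.11]{Ja} needs only the modules whose weights lie in one coset of $\QQ$.

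\head{$L$-matrices} Let $\R$ be the universal $R$-matrix that acts on a product of highest weight vectors by $q^{(\lambda,\mu)}$. For a finite dimensional module $V$, evaluation of the first leg of $\R\R_{21}$ gives an invertible matrix $L_V\in\End(V)\ot U$, natural in $V$. Let $\F(V)$ be the span of its entries. The coproduct formulas for $\R$ and the Yang--Baxter equation give $\Delta\F(V)\subseteq\F(V)\ot U$ and
\begin{equation}\label{fusion}
L_{V\ot V'}=\R_{V,V'}^{-1}\,L_{V'}\,\R_{V,V'}\,L_V .
\end{equation}
Set $\adr(x)y=\sum S(x_{(1)})yx_{(2)}$. The entries of all the $L_{V_\mu}$ together are linearly independent, and
\begin{equation}\label{JL}
\F(V_\mu)=\adr(U)K_{2\mu}.
\end{equation}
See \cite{JL,BS}, and \cite[Section 3.12]{VY} for arbitrary $q$ that is not a root of unity.

\head{Bicovariant FODC} A {\em label} is an element $\pi=(\mu,\zeta)$ of $\PP^+\times Z$. We write the group $\PP\times Z$ additively, with zero $0=(0,1)$, and put $V_\pi=V_\mu$ and $\F(\pi)=\zeta\F(V_\mu)$. Labels parametrize the irreducible representations of $G\times\PP/\QQ$. A {\em label set} is a finite set $\Pi$ of labels containing $0$ and at least one label with $\mu\ne0$. Let $\Pi_n$ be the set of labels that occur in $n$-fold tensor products of representations with labels in $\Pi$. Thus $\Pi_0=\{0\}$ and $\Pi_1=\Pi$. Put
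\[
M_\Pi=\{(n,\pi):n\ge0,\ \pi\in\Pi_n\},\qquad D_n=\sum_{\pi\in\Pi_n}(\dim V_\pi)^2 .
\]
Since $V_{\lambda+\mu}\subseteq V_\lambda\ot V_\mu$, the set $M_\Pi$ is a monoid. Its algebra $\C[M_\Pi]$ is graded by $n$.

Let $\F_1=\bigoplus_{\pi\in\Pi}\F(\pi)$ and $\X=\F_1\cap\ker\ve$. The space $\F_1$ is an $\adr$-invariant right coideal containing $1$. Hence $\X$ is the quantum tangent space of a bicovariant FODC $\Gamm=\Gamm_\Pi$ \cite[Chapter 14]{KS}. Its space of left-invariant forms is $\Gamm_\ell=\X^*$, and $\om(a)=\sum S(a_{(1)})\dd a_{(2)}$ is evaluation at $a$. This calculus is the direct sum of the irreducible calculi $\Gamm_{\{0,\pi\}}$ obtained by Jur\v co's method \cite{Ju}, \cite[14.5]{KS}. In particular $\dd a=\theta a-a\theta$ for a bi-invariant form $\theta$. If $\Pi\subseteq\Pi'$, then $\Gamm_\Pi$ is a quotient of $\Gamm_{\Pi'}$.

For generic $q$ the $\Gamm_\Pi$ exhaust the finite dimensional bicovariant FODC, apart from those with tangent space in $\kk Z$ \cite{BS}. We shall not use this classification. The calculi of \cite{HS1} on $SL_q(N)$ belong to the vector representation and its dual.

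\head{Exterior algebras} Let $\RR=\ker\ve\cap\ker\om$ and $\SSS(a)=\sum\om(a_{(1)})\ot\om(a_{(2)})$, and let $\sigma$ be the braiding of $\Gamm$. In the tensor algebra of $\Gamm$ over $\A$, the spaces $\SSS(\RR)$ and $\ker(I-\sigma)$ generate ideals $\Ju\subseteq\Js$, with quotients $\gdu$ and $\gds$. The algebra $\gdw$ is a quotient of $\gds$. All three are differential graded Hopf algebras \cite[Theorems 14.17, 14.18]{KS}, so their cohomologies are graded Hopf algebras. We have $\gdu=\A\ot\gdul$, where $\gdul$ is the quadratic algebra on $\X^*$ with relations $\SSS(\RR)$, and
\begin{equation}\label{MC}
\dd a=\sum a_{(1)}\om(a_{(2)}),\qquad \dd\om(a)=-\sum\om(a_{(1)})\land\om(a_{(2)}).
\end{equation}

Let $\F\subseteq\A^\circ$ be the algebra generated by $\X$, filtered by $\F_n=(\F_1)^n$, and let $m$ be its multiplication. For $T\in\X\ot\X$ we have $\langle\SSS(a),T\rangle=m(T)(a)$. Hence, as in \cite{Sch2},
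\begin{equation}\label{perp}
\SSS(\RR)^\perp=\{T\in\X\ot\X: m(T)\in\X\}=\ker\bigl(\X\ot\X\to\F_2/\F_1\bigr).
\end{equation}
So $\gdul$ is dual to the quadratic part of the graded algebra $\gr\F$.

\head{Koszul algebras} A connected graded algebra $B$ with finite dimensional components is {\em Koszul} if $\Tor^B_i(\kk,\kk)$ is concentrated in degree $i$ for every $i$. Then $B$ is quadratic and its dual $B^!$ is Koszul. The Poincar\'e series satisfy $P(B^!,t)P(B,-t)=1$, and the Koszul complex $B\ot(B^!_\bullet)^*$ resolves $\kk$. The property is preserved by tensor products, by the Veronese subalgebras $B^{(n)}=\bigoplus_jB_{nj}$, and by division by a central non-zero-divisor of degree one \cite[Chapters 2 and 3]{PP}.

We call $\Pi$ and $\Gamm_\Pi$ {\em ample} if $\gr\F$ is Koszul for all $\kk$ and $v$ as above.

\head{Calculi of given level} Let $\lev(\mu)$ be the value of $\mu$ on the coroot of the highest root. For $k\ge1$ and a homomorphism $\chi\colon\PP/\QQ\to Z$, for instance the trivial one, put
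\[
\Pi(k,\chi)=\{(\mu,\chi(\mu)):\mu\in\PP^+,\ \lev(\mu)\le k\}.
\]
In types A and C the nonzero weights of level one are the fundamental weights. For $SL_q(2)$ the two sets $\Pi(1,\chi)$ give the $4D_\pm$ calculi.

\bigskip
\noindent{\bf 3.} We can now state the results. In all three theorems $q\in\C^\times$ is not a root of unity.

\begin{thm}\label{koszul}
Let $\Pi$ be a label set and $\Gamm=\Gamm_\Pi$.
\begin{description}
\item[(i)] If the monoid algebra $\C[M_\Pi]$ is Koszul, then $\Pi$ is ample.
\item[(ii)] The set $\Pi_n$ is ample for all sufficiently large $n$.
\item[(iii)] The set $\Pi(k,\chi)$ is ample for all $k$ in types $\mathrm A$ and $\mathrm C$, and for all even $k$ in types $\mathrm B$, $\mathrm D$ and $\mathrm G_2$. In types $\mathrm F_4$, $\mathrm E_6$, $\mathrm E_7$, $\mathrm E_8$ it is ample for $k=6c$, $6c$, $12c$, $60c$, respectively, where $c\ge r$ is an integer.
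\item[(iv)] If $\Pi$ is ample, then $\gdul$ is a Koszul algebra and
\[
P(\gdul,t)=\Bigl((1+t)\sum_{n\ge0}D_n(-t)^n\Bigr)^{-1}.
\]
\end{description}
\end{thm}

\begin{thm}\label{derham}
Let $\Pi$ be ample and $\Gamm=\Gamm_\Pi$.
\begin{description}
\item[(i)] The de Rham cohomology $H(\gdu)$ is an exterior algebra on primitive elements of degrees $2m_1+1,\dots,2m_r+1$. Thus it is isomorphic to $H^*(G,\C)$ as a graded Hopf algebra.
\item[(ii)] The inclusions of the left-invariant, the right-invariant and the bi-invariant forms into $\gdu$ induce isomorphisms in cohomology.
\item[(iii)] If $\Pi'\supseteq\Pi$ is also ample, then the projection ${}_u\Gamm_{\Pi'}^\land\to{}_u\Gamm_\Pi^\land$ induces an isomorphism in cohomology.
\end{description}
\end{thm}

\begin{thm}\label{compare}
Let $\Pi=\{0,\pi\}$ and $\Gamm=\Gamm_\Pi$. Let $n_1,\dots,n_p$ be the dimensions of the eigenspaces of the braiding $\hat R$ of $V_\pi\ot V_\pi$. The left-invariant parts of $\Ju$ and $\Js$ in degree two have dimensions
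\[
D_2-D_1\qquad\text{and}\qquad n_1^2+\dots+n_p^2 .
\]
We have $\gdu=\gds$ if and only if these eigenspaces are pairwise non-isomorphic simple modules and neither of the labels $0$ and $\pi$ occurs in the tensor square of $\pi$.
\end{thm}

\noindent Remarks. 1. By Theorem \ref{koszul}(ii) every label set lies in an ample one. So the inverse limit of $H({}_u\Gamm^\land_\Pi)$ over all label sets is $H^*(G,\C)$, and it is attained at each ample set.

\noindent 2. For the $4D_\pm$ calculi we obtain $P(\gdul,t)=(1+t)^3/(1-t)$, and $H(\gdul)$ has Poincar\'e polynomial $1+t^3$. The acyclicity expected in \cite{HS1} thus holds in all positive degrees except degree three, where the fundamental class of $SU(2)$ appears.

\noindent 3. Some hypothesis on $\Pi$ is necessary in Theorem \ref{derham}, as the $N^2$-dimensional calculi on $SL_q(N)$, $N\ge3$, show. Nor can $\gdu$ be replaced by $\gds$ or $\gdw$. In these algebras $\theta\land\theta=0$, so $\dd$ is the graded commutator with $\theta$, and $\theta$ is closed. It is not exact, because $\A$ is cosemisimple and its invariant elements are constant.

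\noindent 4. For the vector representation of $SL_q(N)$, Theorem \ref{compare} gives $\gdu=\gds$ if $N\ge3$ and a difference of one relation if $N=2$. This was proved for transcendental $q$ in \cite{HS1}. A new case of equality is the $27$-dimensional representation of $\mathrm E_6$.

\medskip
\begin{Proof}[Proof of Theorem \ref{koszul}]
Consider the Rees algebra $B$ and the commutative $\C$-algebra $\bar B$,
\[
B=\bigoplus_{n\ge0}\F_nz^n\subseteq\F[z],\qquad
\bar B=\bigoplus_{(n,\pi)\in M_\Pi}\bar V_\pi^*\ot\bar V_\pi .
\]
Here $\bar V_\pi$ is the classical $\g$-module, and $\bar B$ carries the Cartan product, that is, the projection to the highest component of a tensor product. Since $\gr\F=B/zB$, the set $\Pi$ is ample if $B$ is always Koszul. Proposition \ref{tor} below bounds $\Tor^B$ by $\Tor^{\bar B}$, which does not depend on $q$.

(i) Apply Proposition \ref{kostant} to $\fl=\g\oplus\g$ and $C=\C[M_\Pi]$, where $(n,\pi)$ is given the highest weight of $\bar V_\pi\ot\bar V_\pi^*$. It shows that $\bar B$ is Koszul. Hence so is $B$.

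(ii) Let $B'_n$ be the span of the matrix coefficients of $G\times\PP/\QQ$ with labels in $\Pi_n$. The algebra $\bigoplus_nB'_n$ is generated in degree one, and $\C[M_\Pi]$ is its algebra of invariants under a maximal unipotent subgroup of $G\times G$. Such algebras of invariants are finitely generated \cite[Theorem 9.4]{Gr}. Cartan products are surjective, so $\bar B$ is finitely generated as well. By Proposition \ref{veronese}, $B^{(n)}$ is Koszul for all $n$ beyond a bound that depends only on $\bar B$. By Proposition \ref{tor}(i), $B^{(n)}$ is the Rees algebra of $\Pi_n$.

(iii) Let $M(k)=\{(n,\mu):\mu\in\PP^+,\ \lev(\mu)\le nk\}$. Positive roots have nonnegative level, so $M_{\Pi(k,\chi)}$ embeds in $M(k)$, with equality in degree one. If $\C[M(k)]$ is Koszul, then it is generated in degree one, the two monoids coincide, and (i) applies.

Now $\C[M(k)]$ is the $k$th Veronese subalgebra of $\C[x_0,\dots,x_r]$, where $x_0$ has degree one and the degrees of $x_1,\dots,x_r$ are the levels of the fundamental weights. In types A and C all degrees are one, and we are done. In types B, D and $\mathrm G_2$ they are one or two. Then $\C[M(2)]$ is the tensor product of a polynomial ring with the second Veronese subalgebra of a polynomial ring. So it is Koszul, and so are its Veronese subalgebras. In the remaining types the least common multiples of the degrees are $6,6,12,60$. For these $k$ the simplex $\lev\le k$ in the dominant chamber has its vertices in $\PP$. By \cite[Theorem 1.3.3]{BGT}, the lattice points in the cone over the $c$-fold dilation of an $r$-dimensional lattice polytope span a Koszul algebra if $c\ge r$.

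(iv) By \eqref{perp} we have $\gdul=(\gr\F)^!$. By Proposition \ref{tor}(i), $P(\gr\F,t)=(1-t)\sum_nD_nt^n$.
\end{Proof}

\begin{prp}\label{tor}
Let $\Pi$ be any label set.
\begin{description}
\item[(i)] $\F_n=\bigoplus_{\pi\in\Pi_n}\F(\pi)$. In particular $\dim\F_n=D_n$.
\item[(ii)] $\dim_\kk\Tor^B_i(\kk,\kk)_j\le\dim_\C\Tor^{\bar B}_i(\C,\C)_j$ for all $i$ and all degrees $j$.
\end{description}
\end{prp}

\begin{Proof}
The factors $\zeta$ are central and simply multiply, so we omit them. Let $V_1,\dots,V_k$ be finite dimensional modules and $\VV=V_1\ot\dots\ot V_k$. Regard $L_{[i]}=L_{V_1\ot\dots\ot V_i}$ as an element of $\End(\VV)\ot U$, with $L_{[0]}=1$. By \eqref{fusion},
\[
Y_i:=L_{[i]}L_{[i-1]}^{-1}=\R_{(i)}^{-1}L_{V_i}\R_{(i)},\qquad
\R_{(i)}=\R_{V_1\ot\dots\ot V_{i-1},V_i}.
\]
Multiply the matrices $Y_k,\dots,Y_1$ in this order, taking the tensor product of their entries. This gives a matrix
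\[
\Y\in\End(\VV)\ot\F(V_k)\ot\dots\ot\F(V_1).
\]
We claim that its entries span $\F(V_k)\ot\dots\ot\F(V_1)$. Let $\Y'$ be the matrix for $V_1,\dots,V_{k-1}$. The entries of $\R_{(k)}\Y$ are
\[
\sum_{a',i'}(\R_{(k)})^{ia'}_{i'b}\;(L_{V_k})^a_{a'}\ot(\Y')^{i'}_j .
\]
The partial transpose of an $R$-matrix is invertible, its inverse being given by $(\id\ot S)\R$. So these entries span all $(L_{V_k})^a_{a'}\ot(\Y')^{i'}_j$, and the claim follows by induction.

Since $Y_{i+1}Y_i=L_{[i+1]}L_{[i-1]}^{-1}$, multiplication of the factors $\F(V_{i+1})$ and $\F(V_i)$ turns $\Y$ into the matrix for the shorter sequence $V_1,\dots,V_i\ot V_{i+1},\dots,V_k$. For $k=2$ this gives $\F(V_2)\F(V_1)=\F(V_1\ot V_2)$, which proves (i).

The space $\Tor^B(\kk,\kk)$ is the homology of the reduced bar complex. This complex is the direct sum of the spaces $\F(\pi_k)\ot\dots\ot\F(\pi_1)$ over all sequences of elements $(n_i,\pi_i)\in M_\Pi$ with $n_i\ge1$. Filter it by the height of the sum of the weights of the $\pi_i$. In each degree $j$ the filtration is finite, so passing to the associated graded complex $\mathcal K$ can only increase the dimension of the homology. In $\mathcal K$ the product of $\F(\pi')$ and $\F(\pi)$ is replaced by its component in $\F(\pi+\pi')$. We show that $\mathcal K$ is isomorphic to the bar complex of $\bar B$, with scalars extended to $\kk$.

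Take $V_i=V_{\pi_i}$. By the claim and by dimension, $\varphi\mapsto(\id\ot\varphi)\Y$ identifies the dual of $\F(V_k)\ot\dots\ot\F(V_1)$ with
\[
\End(\VV)=(V_1\ot\dots\ot V_k)\ot(V_k^*\ot\dots\ot V_1^*).
\]
Fix highest weight vectors $\eta_\mu\in V_\mu$. Let $\iota\colon V_{\lambda+\mu}\to V_\lambda\ot V_\mu$ be the module map with $\iota(\eta_{\lambda+\mu})=\eta_\lambda\ot\eta_\mu$, and let $p$ be the module map with $p\iota=\id$. By naturality of $L$, the matrix $\Y$ for the shorter sequence is block diagonal with respect to a decomposition of $V_i\ot V_{i+1}$ into simple modules. Its blocks are the matrices $\Y$ for these simple modules. Hence the differential of the dual of $\mathcal K$ is the alternating sum of the maps $x\mapsto\iota xp$. In other words it is the alternating sum of the maps $\iota\ot p^{\mathrm t}$, applied in adjacent positions.

We now use the following facts on based modules \cite[27.1.7, 27.3.2, 27.3.6]{Lu}. A tensor product of simple modules has a canonical basis. It is a basis of the tensor product of the $\mathbb Z[q,q^{-1}]$-forms and does not depend on the bracketing. The map $\iota$ sends canonical basis elements to canonical basis elements. The same holds for $\id\ot\iota\ot\id$, by the uniqueness statement in \cite[27.3.2]{Lu}.

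Identify $V_\mu^*$ with $V_{-w_0\mu}$ so that the weight vector dual to $\eta_\mu$ is the lowest canonical basis element. Then $p^{\mathrm t}$ is again a map $\iota$, because both send the lowest canonical basis element to the product of the two lowest ones. Consequently, in the canonical bases, the differential dual to that of $\mathcal K$ has integer matrices that do not depend on $q$. At $q=1$ the same matrices describe the dual of the bar complex of $\bar B$. This proves (ii).
\end{Proof}

For $C=\C[x]$ the next statement is the Koszul property of the coordinate ring of a highest weight orbit \cite{IM,Be}. The proof adapts Kostant's Laplacian \cite{Ko}. It is suggested by the Lie superalgebras attached to such orbits in \cite{CP}, and the operator $\delta$ below is a braided Lie cobracket in the sense of \cite{Ma}.

\begin{prp}\label{kostant}
Let $\fl$ be a complex semisimple Lie algebra with simple modules $\bar V_\lambda$. Let $C=\bigoplus_\lambda C^\lambda$ be a commutative Koszul algebra with an additional grading by the dominant weights of $\fl$. Then $C^\sharp=\bigoplus_\lambda C^\lambda\ot\bar V_\lambda^*$, with the Cartan product in the second factor, is Koszul.
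\end{prp}

\begin{Proof}
We call the additional degree $\lambda$ the {\em colour}. Put $E=(C_1^\sharp)^*$ and regard $C_1^*\subseteq E$ as the space of highest weight vectors. Then $N=(C_2^\sharp)^*\subseteq S^2E$ is the $\fl$-module generated by $C_2^*\subseteq S^2C_1^*$. Let $\ff$ be the free Lie superalgebra on the odd space $E$, so that $\ff_2=S^2E$. Let $I$ be the ideal generated by $N$ and let $\fn=\ff/I$. In the same way define $\ft$ by the generators $C_1^*$ and the relations $C_2^*$. Then $U(\ft)=C^!$. Since $C$ is Koszul, $H_i(\ft)=C_i^*$, concentrated in degree $i$.

Let $\CC(\ff)$ be the Chevalley--Eilenberg chain complex. It is the free supercommutative algebra on $\ff$ with parity reversed, and its boundary $\partial$ is an odd differential operator of order two. Let $X_a$ and $X^a$ be dual bases of $\fl$ and let $c(\lambda)=(\lambda,\lambda+2\rho)$. Define an operator $\Box$ on the part of colour $\lambda$ by
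\[
\Box=\sum_aX_aX^a-c(\lambda).
\]
Elements of $\fl$ and linear functions of the colour act by derivations commuting with $\partial$. So $\Box$ is a differential operator of order two commuting with $\partial$. It vanishes on $E$ and on the copy of $N$ in $E\cdot E\subseteq\CC_2(\ff)$. For $x,y\in\ff$ of colours $\lambda,\lambda'$ its symbol is
\[
\psi(x,y)=\Box(xy)-(\Box x)y-x\,\Box y=2\sum_a(X_ax)(X^ay)-2(\lambda,\lambda')xy .
\]

We construct a homotopy for $\Box$. On symbols, the supercommutator with $\partial$ is the coboundary of Lie algebra cochains with values in $\CC(\ff)$. So $[\partial,\Box]=0$ implies that $\psi$ is a $2$-cocycle with values in $\CC_2(\ff)$. As $\ff$ is free, $\psi$ is the coboundary of a unique $\delta\colon\ff\to\CC_2(\ff)$ with $\delta(E)=0$. Extend $\delta$ to an odd derivation of $\CC(\ff)$. Then $\Box-[\partial,\delta]$ has no symbol of order two, so it is a derivation. It preserves $\ff$ and commutes with $\partial$, hence it is a derivation of the Lie bracket. Since it vanishes on $E$,
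\begin{equation}\label{homotopy}
\Box=\partial\delta+\delta\partial .
\end{equation}

Let $J\subseteq\CC(\ff)$ be the ideal generated by $I$. A relation of $\fn$ has the form $\partial w$ with $w\in N\subseteq E\cdot E$, and $\delta\partial w=\Box w-\partial\delta w=0$. Moreover, by the definition of $\delta$,
\[
\delta[x,y]=\pm\,\mathrm{ad}(x)\delta y\pm\mathrm{ad}(y)\delta x\pm\psi(x,y).
\]
If $y\in I$ and $\delta y\in J$, then all three terms lie in $J$. By induction $\delta J\subseteq J$. So \eqref{homotopy} holds on $\CC(\fn)=\CC(\ff)/J$, and $\Box$ annihilates $H_\bullet(\fn)$.

All weights in the part of $\CC(\fn)$ of colour $\lambda$ are $\le\lambda$. For dominant $\nu<\lambda$ we have $c(\nu)<c(\lambda)$. Hence the homology of colour $\lambda$ is a multiple of $\bar V_\lambda$. The vectors of $\CC(\fn)$ whose weight equals their colour span the subcomplex $\CC(\ft)$. Therefore
\[
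H_i(\fn)=\bigoplus_\lambda (C_i^\lambda)^*\ot\bar V_\lambda ,
\]
concentrated in degree $i$. Thus $U(\fn)$ is Koszul, and its dual is a Koszul algebra with the Poincar\'e series of $C^\sharp$. This dual has the generators and the quadratic relations of $C^\sharp$. It maps onto $C^\sharp$, which is generated in degree one. So the two algebras are equal.
\end{Proof}

The following is a form of Backelin's theorem \cite{Ba}. We give the proof because $\bar B$ need not be generated in degree one.

\begin{prp}\label{veronese}
Let $\bar B$ be a finitely generated commutative connected graded algebra. There is a number $n_0$ with the following property. If a connected graded algebra $B$ is generated in degree one and satisfies the inequalities of Proposition \ref{tor}(ii), then $B^{(n)}$ is Koszul for $n\ge n_0$.
\end{prp}

\begin{Proof}
Write $\bar B$ as a quotient of a graded polynomial ring $A$. Choose $c\ge1$ bounding all degrees in the finite dimensional spaces $\Tor^A(\bar B,\C)$ and $\Tor^A(\C,\C)$. Consider the spectral sequence
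\[
E^2_{ij}=\Tor_i^{\bar B}(\C,\C)\ot\Tor^A_j(\bar B,\C)\ \Longrightarrow\ \Tor^A_{i+j}(\C,\C).
\]
A nonzero element of $E^2_{i0}$ either survives or has a nonzero differential in a column $i'<i$. By induction $\Tor_i^{\bar B}$, and hence $\Tor_i^B$, lies in degrees $\le ci$. Let $n\ge n_0=2c$.

For $e\ge0$ the module $B_{\ge e}$ is generated in degree $e$. For $i\ge1$ the space $\Tor_i^B(\kk,B_{\ge e})=\Tor^B_{i+1}(\kk,B/B_{\ge e})$ lies in degrees $\le c(i+1)+e\le ni+e$. So the shifted module $B_{\ge e}(e)$ has a free resolution whose $i$th term is generated in degrees $\le ni$. Keep only the degrees divisible by $n$. We get a resolution of the $B^{(n)}$-module $T_e=\bigoplus_{j\ge0}B_{nj+e}$. Its zeroth term is free and generated in degree zero. Its $i$th term is a sum of modules $T_{e'}(-l)$ with $l\le i$.

By induction on $i$, for all $e$ at once, $\Tor_i^{B^{(n)}}(\kk,T_e)$ lies in degrees $\le i$. Since $T_n(-1)$ is the augmentation ideal of $B^{(n)}$, this algebra is Koszul.
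\end{Proof}

\begin{Proof}[Proof of Theorem \ref{derham}]
Write $H=H(\gdu)$. By Propositions \ref{resolution} and \ref{ext} below, over both ground fields,
\begin{equation}\label{chain}
H=H(\gdul)\cong\Ext_\F(\kk,\kk)\cong\Ext_{U_q(\g)}(\kk,\kk)
\end{equation}
as graded vector spaces. These propositions also give (iii).

In particular $H^0=\kk$. The left and right coactions of $\A$ on $H$ are the components of the coproduct of $H$ in $H^0\ot H$ and $H\ot H^0$. So they are trivial. Since $\A$ is cosemisimple, (ii) follows. We prove (i) in two steps.

\head{Step 1: the Hopf algebra structure} The algebra $U_q(\g)$ has finite global dimension \cite[Proposition 2.2]{BG}, and $\gdul$ has finite dimensional components. So $H$ is a finite dimensional connected graded Hopf algebra. Let $\mathrm{Pr}$ be its space of primitive elements. Filter $H^*$ by the powers of its augmentation ideal. The associated graded Hopf algebra is generated by the primitive subspace $\mathrm{Pr}^*$, so it is the enveloping algebra of a graded Lie algebra \cite[Theorem 5.18]{MM}. By finite dimensionality this Lie algebra has no even part. Hence it is abelian and equals $\mathrm{Pr}^*$.

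Thus $\mathrm{Pr}$ lies in odd degrees and $\dim H=2^{\dim\mathrm{Pr}}$. The anticommutator of two primitive elements is primitive and even, hence zero. The resulting Hopf algebra map $\bigwedge\mathrm{Pr}\to H$ is injective on primitive elements. So it is injective, and by dimension it is bijective.

\head{Step 2: the Betti numbers} It remains to show that
\begin{equation}\label{betti}
P(H,t)=\prod_{i=1}^r(1+t^{2m_i+1}),
\end{equation}
since this determines the degrees of $\mathrm{Pr}$. Drupieski \cite{Dr} proved that over $\C(q)$ the cohomology of $U_q(\g)$ with trivial coefficients has the Poincar\'e polynomial \eqref{betti}. By \eqref{chain} this settles the case $\kk=\C(v)$.

Now let $v_0\in\C^\times$ not be a root of unity. Let $\OO$ be the local ring of $\C[v]$ at $v_0$ and put $h=v-v_0$. We first construct an $\OO$-form of $\gdu$. Consider the $\OO$-spans of the canonical bases of the $V_\mu$. In a tensor product or dual of such lattices, the spaces of highest weight vectors have the same dimensions over $\C(v)$ and at $v_0$. So highest weight vectors lift from $v_0$. By Nakayama's lemma these tensor products and duals are again direct sums of such lattices. Their matrix coefficients therefore span a Hopf algebra $\A_\OO=\bigoplus_\mu\A_\OO(\mu)$, free over $\OO$, whose two fibres are the two versions of $\A$.

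The entries of the matrices $\zeta L_{V_\mu}-1$, for $0\ne(\mu,\zeta)\in\Pi$, take values in $\OO$ on $\A_\OO$. They form a basis of $\X$ in both fibres. Let $\X_\OO$ be their span. The map $(\ve,\om)\colon\A_\OO\to\OO\oplus\X_\OO^*$ is surjective by Nakayama's lemma, so its kernel $\RR_\OO$ specializes to $\RR$ in both fibres. Hence the quadratic $\OO$-algebra $\Lambda$ on $\X_\OO^*$ with relations $\SSS(\RR_\OO)$ has the two algebras $\gdul$ as its fibres. The proof of Theorem \ref{koszul}(iv) applies to both, so they have the same Poincar\'e series. Thus $\Lambda$ is free over $\OO$.

It follows that $\Omega=\A_\OO\ot\Lambda$ is the $\OO$-subalgebra generated by $\A_\OO$ and $\dd\A_\OO$ in the algebra $\gdu$ over $\C(v)$. It is stable under $\dd$ and $\Delta$, and $\Omega/h\Omega$ is the differential graded Hopf algebra $\gdu$ at $v_0$.

By \eqref{MC}, $\Omega$ is the direct sum of the complexes $\A_\OO(\mu)\ot\Lambda$, whose terms are free of finite rank. Therefore it is a direct sum of complexes of the forms $\OO$ and $\OO\xrightarrow{h^j}\OO$, $j\ge0$. If no exponent $j\ge1$ occurs, then the two fibres have the same Betti numbers and \eqref{betti} follows.

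Otherwise let $e$ be the least positive exponent. The decomposition shows that each class in $H=H(\Omega/h\Omega)$ has a representative $x\in\Omega$ with $\dd x\in h^e\Omega$. It also shows that
\[
\beta[x]=[h^{-e}\dd x]
\]
defines a nonzero map $\beta\colon H\to H$ of degree one. The positive exponents of $\Omega\ot\Omega$ are again at least $e$. So the same formula defines a map on $H\ot H$, namely $\beta\ot\id\pm\id\ot\beta$. The product and the coproduct of $\Omega$ are maps of complexes. Hence $\beta$ is a derivation and preserves $\mathrm{Pr}$. But $\mathrm{Pr}$ lies in odd degrees and generates $H$, by Step 1. So $\beta=0$, a contradiction.
\end{Proof}

\begin{prp}\label{resolution}
If $\Pi$ is ample, then $H(\A(\mu)\ot\gdul)\cong\Ext_\F(\kk,\A(\mu))$ for all $\mu\in\PP^+$. For ample $\Pi\subseteq\Pi'$ the projection of forms corresponds to the restriction map of\/ $\Ext$.
\end{prp}

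\begin{Proof}
Let $\F^+=\F\cap\ker\ve$. On $(\F^+)^{\ot k}$ let $m_{(i)}$ multiply the factors $i$ and $i+1$, and put $b=\sum_{i=1}^{k-1}(-1)^im_{(i)}$. By \eqref{perp}, the dual of the space of left-invariant $k$-forms is
\[
N_k=\{T\in\X^{\ot k}: m_{(i)}T\in\X^{\ot(k-1)}\text{ for all }i\}.
\]
If $T\in N_k$, then $T'=bT$ lies in $\X^{\ot(k-1)}$ and $bT'=0$. Apply the projection $\F^+\to\F^+/\X$ to the $i$th factor of this equation. All terms other than $m_{(i)}T'$ vanish, so $T'\in N_{k-1}$.

Hence $\F\ot N_\bullet$ is a subcomplex of the bar resolution $\F\ot(\F^+)^{\ot\bullet}$ of $\kk$. Filter it by the spaces $\F_{n-k}\ot N_k$. The associated graded complex is the Koszul complex of $\gr\F$. So $\F\ot N_\bullet$ is a free resolution of $\kk$, as in \cite{Pr}.

Thus $\Ext_\F(\kk,\A(\mu))$ is the cohomology of $\Hom(N_\bullet,\A(\mu))=\A(\mu)\ot\gdul$. The differential is the restriction of the bar differential, which sends a cochain $\varphi$ to
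\[
(x_0,\dots,x_k)\mapsto x_0\ast\varphi(x_1,\dots,x_k)+\sum_{i=1}^k(-1)^i\varphi(x_0,\dots,x_{i-1}x_i,\dots,x_k).
\]
The cochain $\varphi(x_1,\dots,x_k)=a\,x_1(a_1)\cdots x_k(a_k)$ restricts to $a\,\om(a_1)\land\dots\land\om(a_k)$. Comparison with \eqref{MC} shows that the differential is $\dd$. Finally, for $\Pi\subseteq\Pi'$ the projection of forms is dual to the inclusion of the spaces $N_k$, which is compatible with the inclusion of the bar resolutions.
\end{Proof}

\begin{prp}\label{ext}
Let $\Pi$ be any label set.
\begin{description}
\item[(i)] $\Ext_\F(\kk,\A(\mu))=0$ for $\mu\ne0$.
\item[(ii)] $\Ext_\F(\kk,\kk)\cong\Ext_{U_q(\g)}(\kk,\kk)$. For $\Pi\subseteq\Pi'$ the restriction map between the two spaces $\Ext_\F(\kk,\kk)$ is bijective.
\end{description}
\end{prp}

\begin{Proof}
We first determine $\bigcup_n\Pi_n$. Let $\bar G$ be the image of $G\times\PP/\QQ$ in $GL(\bigoplus_{\pi\in\Pi}\bar V_\pi)$. The determinant has finite order on $\bar G$, so the matrix entries generate the coordinate ring of $\bar G$. Hence $\bigcup_n\Pi_n$ labels all irreducible representations of $\bar G$. The kernel of $G\times\PP/\QQ\to\bar G$ is finite, because $G$ is simple and acts nontrivially. So the kernel is central. Therefore $\bigcup_n\Pi_n$ is the set of dominant elements of a subgroup $\mathsf L\subseteq\PP\times Z$ that contains $\QQ\times\{1\}$.

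(i) For dominant $\lambda\in\QQ$ the quantum trace of $L_{V_\lambda}$ lies in $\F$, by Proposition \ref{tor}(i). It is central and acts on $V_\mu$, and hence on $\A(\mu)$, by the scalar
\[
\sum_\nu\dim(V_\lambda)_\nu\;q^{2(\nu,\mu+\rho)} .
\]
The characters of these $V_\lambda$ span $\kk[\QQ]^W$. Suppose that all the scalars agree with those for $\mu=0$. Then the characters $q^{2(\cdot,\mu+\rho)}$ and $q^{2(\cdot,\rho)}$ of $\QQ$ are conjugate under $W$. As $q$ is not a root of unity, $\mu+\rho\in W\rho$, so $\mu=0$. For $\mu\ne0$ some central element of $\F$ therefore acts on $\kk$ and on $\A(\mu)$ by different scalars, and $\Ext$ vanishes.

(ii) Put $e_i=K_i^{-1}E_i$. With $q_i=q^{(\alpha_i,\alpha_i)/2}$ we have
\[
e_iF_j-q^{(\alpha_i,\alpha_j)}F_je_i=\delta_{ij}\,\frac{1-K_i^{-2}}{q_i-q_i^{-1}} .
\]
Let $\mathcal T$ be any group of elements $K_\lambda\zeta$ that contains $\mathcal T_0=\{K_{2\gamma}:\gamma\in\QQ\}$. Let $U(\mathcal T)$ be the algebra generated by $\mathcal T$ and all $e_i,F_i$. By the triangular decomposition it is a crossed product of $U'=U(\mathcal T_0)$ with the finite group $\mathcal T/\mathcal T_0$. So $\Tor^{U(\mathcal T)}(\kk,\kk)$ is the space of $\mathcal T$-coinvariants of $\Tor^{U'}(\kk,\kk)$.

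The latter space is graded by $\QQ$, and $K_\lambda\zeta$ acts in degree $\gamma$ by $q^{(\lambda,\gamma)}$. The elements of $\mathcal T_0$ act trivially, since they lie in $U'$ and have counit one. So only $\gamma=0$ occurs, and all of $\mathcal T$ acts trivially. Dually, restriction is an isomorphism
\begin{equation}\label{torus}
\Ext_{U(\mathcal T)}(\kk,\kk)\cong\Ext_{U'}(\kk,\kk).
\end{equation}
This applies in particular to $U_q(\g)$, which is one of the algebras $U(\mathcal T)$.

For $\pi=(\mu,\zeta)\in\mathsf L$ put $g_\pi=K_{2\mu}\zeta$, and now let $\mathcal T$ be the group of these elements. We have
\[
\adr(E_i)y=K_i^{-1}yK_i\,e_i-e_iy,\qquad \adr(F_i)y=yF_i-F_i\,K_iyK_i^{-1}.
\]
So $U'g_\pi$ is $\adr$-invariant, and \eqref{JL} gives $\F\subseteq U(\mathcal T)$.

The element $s=K_{4\rho}$ lies in $\F$, because $2\rho\in\QQ$. Conjugation by $s$ preserves $\F$. By the same formulas $\adr(E_i)s$ and $\adr(F_i)s$ are nonzero multiples of $e_is$ and $F_is$, so these elements lie in $\F$. For every $\pi\in\mathsf L$ we also have $g_\pi s^n\in\F$ when $n$ is large. Hence $U(\mathcal T)$ is the Ore localization $\F[s^{-1}]$. It is flat over $\F$, and $\F[s^{-1}]\ot_\F\kk=\kk$ since $\ve(s)=1$. Thus restriction is an isomorphism $\Ext_{U(\mathcal T)}(\kk,\kk)\cong\Ext_\F(\kk,\kk)$. Together with \eqref{torus} this proves both assertions.
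\end{Proof}

\begin{Proof}[Proof of Theorem \ref{compare}]
By \eqref{perp} and Proposition \ref{tor}(i), $\dim\SSS(\RR)=\dim\F_2/\F_1=D_2-D_1$.

Let $\pi=(\mu,\zeta)$ and $V=V_\mu$. In Jur\v co's construction $\Gamm_\ell=V\ot V^*$ is the tensor product of two crossed modules, defined by $\R$ and by $\R_{21}^{-1}$, twisted by $\zeta$. The twist does not affect $\sigma$, since $\zeta$ is trivial on $V\ot V^*$. The two braidings between these crossed modules are inverse to each other. Hence conjugation by the braiding of the two middle factors turns $\sigma$ into $\hat R_V^{\pm1}\ot\hat R_{V^*}^{\mp1}$. For the vector representation this is the formula for $\sigma$ in \cite{Sch1,Sch2}.

The operator $\hat R_{V^*}$ is the transpose of $\hat R=\hat R_V$. The square of $\hat R$ is a nonzero scalar on each isotypic component, so $\hat R$ is diagonalizable. Therefore the fixed space of $\sigma$ in $\Gamm_\ell\ot\Gamm_\ell$ has dimension $\sum_in_i^2$.

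The eigenspaces of $\hat R$ are submodules. Summing over the distinct labels $\pi'$ that occur in the tensor square of $\pi$, we get
\[
\sum_in_i^2\ \ge\ \sum_{\pi'}(\dim V_{\pi'})^2\ \ge\ D_2-D_1 .
\]
The first inequality is an equality exactly when the eigenspaces are simple and pairwise non-isomorphic. The second is an equality exactly when no $\pi'$ lies in $\Pi$. Since $\Ju\subseteq\Js$ and both ideals are generated by their left-invariant elements of degree two, the theorem follows.
\end{Proof}

\begin{thebibliography}{99}\small
\bibitem{Ba} J.~Backelin, On the rates of growth of the homologies of Veronese subrings, Lecture Notes in Math. 1183, Springer, 1986, 79--100.
\bibitem{BS} P.~Baumann and F.~Schmitt, Classification of bicovariant differential calculi on quantum groups (a representation-theoretic approach), Comm. Math. Phys. 194 (1998), 71--86.
\bibitem{Be} R.~Bezrukavnikov, Koszul property and Frobenius splitting of Schubert varieties, arXiv:alg-geom/9502021.
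\bibitem{Bro} W.~Browder, Torsion in $H$-spaces, Ann. of Math. 74 (1961), 24--51.
\bibitem{BG} K.~A.~Brown and K.~R.~Goodearl, Homological aspects of Noetherian PI Hopf algebras and irreducible modules of maximal dimension, J. Algebra 198 (1997), 240--265.
\bibitem{BGT} W.~Bruns, J.~Gubeladze and N.~V.~Trung, Normal polytopes, triangulations, and Koszul algebras, J. Reine Angew. Math. 485 (1997), 123--160.
\bibitem{CP} M.~Cederwall and J.~Palmkvist, Superalgebras, constraints and partition functions, J. High Energy Phys. 08 (2015), 036.
\bibitem{Dr} C.~M.~Drupieski, Cohomology rings for quantized enveloping algebras, Proc. Amer. Math. Soc. 141 (2013), 3741--3753; arXiv:1010.4696.
\bibitem{GM} X.~Gomez and S.~Majid, Braided Lie algebras and bicovariant differential calculi over co-quasitriangular Hopf algebras, J. Algebra 261 (2003), 334--388.
\bibitem{Gr} F.~D.~Grosshans, {\em Algebraic Homogeneous Spaces and Invariant Theory}, Lecture Notes in Math. 1673, Springer, 1997.
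\bibitem{HS1} I.~Heckenberger and A.~Sch\"uler, Higher order differential calculus on $SL_q(N)$, Czech. J. Phys. 47 (1997), 1153; arXiv:q-alg/9708013.
\bibitem{HS2} I.~Heckenberger and A.~Sch\"uler, De Rham cohomology and Hodge decomposition for quantum groups, Proc. London Math. Soc. 83 (2001), 743--768; arXiv:math/0008195.
\bibitem{IM} S.~P.~Inamdar and V.~B.~Mehta, Frobenius splitting of Schubert varieties and linear syzygies, Amer. J. Math. 116 (1994), 1569--1586.
\bibitem{Ja} J.~C.~Jantzen, {\em Lectures on Quantum Groups}, Amer. Math. Soc., 1996.
\bibitem{JL} A.~Joseph and G.~Letzter, Separation of variables for quantized enveloping algebras, Amer. J. Math. 116 (1994), 127--177.
\bibitem{Ju} B.~Jur\v co, Differential calculus on quantized simple Lie groups, Lett. Math. Phys. 22 (1991), 177--186.
\bibitem{KS} A.~Klimyk and K.~Schm\"udgen, {\em Quantum Groups and Their Representations}, Springer, 1997.
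\bibitem{Ko} B.~Kostant, Lie algebra cohomology and the generalized Borel--Weil theorem, Ann. of Math. 74 (1961), 329--387.
\bibitem{Lu} G.~Lusztig, {\em Introduction to Quantum Groups}, Birkh\"auser, 1993.
\bibitem{Ma} S.~Majid, Braided-Lie bialgebras, Pacific J. Math. 192 (2000), 329--356.
\bibitem{MM} J.~W.~Milnor and J.~C.~Moore, On the structure of Hopf algebras, Ann. of Math. 81 (1965), 211--264.
\bibitem{PP} A.~Polishchuk and L.~Positselski, {\em Quadratic Algebras}, Amer. Math. Soc., 2005.
\bibitem{Pr} S.~B.~Priddy, Koszul resolutions, Trans. Amer. Math. Soc. 152 (1970), 39--60.
\bibitem{Sch1} A.~Sch\"uler, Differential Hopf algebras on quantum groups of type A, J. Algebra 214 (1999), 479--518; arXiv:math/9805139.
\bibitem{Sch2} A.~Sch\"uler, Two exterior algebras for orthogonal and symplectic quantum groups, Compositio Math. 126 (2001), 57--77; arXiv:math/9906044.
\bibitem{VY} C.~Voigt and R.~Yuncken, {\em Complex Semisimple Quantum Groups and Representation Theory}, Lecture Notes in Math. 2264, Springer, 2020.
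\bibitem{Wo} S.~L.~Woronowicz, Differential calculus on compact matrix pseudogroups (quantum groups), Comm. Math. Phys. 122 (1989), 125--170.
\end{thebibliography}

\end{document}
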